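\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{satz}{Theorem}
\newtheorem{folge}[satz]{Corollary}
\newtheorem{lemma}[satz]{Lemma}
\newtheorem{prop}[satz]{Proposition}
\newtheorem{defi}[satz]{Definition}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\square$\medskip}

\newcommand{\Name}[1]{{\sc #1}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Seins}{\mathsf{S}^1}
\newcommand{\PSL}{\mathit{PSL}(2,\RR)}
\newcommand{\dom}{\mathrm{dom}\,}

\begin{document}

\title{Local Nature of \Name{Coset} Models\\ without a Stress-Energy Tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every chiral conformal subtheory $\A\subset\B$ the local relative
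commutants $\A(I)'\cap\B(I)$ are shown to be the local algebras of the
maximal \Name{Coset} model. Only \Name{M\"obius} covariance is assumed. No
stress-energy tensor, strong additivity, split property or condition on the
index is needed. This solves the isotony problem of \Name{K\"oster} in
general.

The result is derived from a theorem on representations: if a bounded
operator from the vacuum representation into a covariant representation of
positive energy intertwines the algebras of one interval and of its
complement, then it intertwines all local algebras.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In local quantum physics a subsystem of a theory $\B$ is a covariant net of
subalgebras $\A\subset\B$, and one of the first things to ask about it is
which observables of $\B$ are independent of $\A$. In $3+1$ dimensions the
answer amounts, under suitable assumptions, to a tensor product
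decomposition \cite{CC01}. In chiral conformal theories it leads to the much
richer family of \Name{Coset} models \cite{GKO86,Xu00}.

Independence can be understood in two ways. For an interval $I$ of the
circle one may take the observables in $\B(I)$ which commute with the global
algebra $\A(\Seins)=\bigvee_{I_1}\A(I_1)$, or those which commute just with
$\A(I)$:
\[
  \C_{max}(I):=\A(\Seins)'\cap\B(I)\ \subset\ \C_I:=\A(I)'\cap\B(I)\,.
\]
The algebras $\C_{max}(I)$ form a subtheory, the maximal \Name{Coset} model.
The algebras $\C_I$ are the natural objects of subfactor theory, but nothing
in their definition makes them increase with $I$. They do so precisely if
the inclusion above is an equality. \Name{K\"oster} \cite{Ko04} called the
task of proving this the {\em isotony problem}.

Equality is immediate if $\A$ is strongly additive. The main theorem of
\cite{Ko04} establishes it under an assumption which expresses the presence
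of a stress-energy tensor in $\A$. Subtheories of diffeomorphism covariant
theories are diffeomorphism covariant \cite{We05}, and so that theorem
settles the problem whenever $\B$ is diffeomorphism covariant, see
\cite[example 3.7]{CKLW18}. A different sufficient condition is that the
vacuum representation of $\B$ decomposes into sectors of $\A$ with finite
index. It rests on the equivalence of local and global intertwiners for such
sectors, due to \Name{Guido and Longo} \cite[theorem 2.3]{GL96}; see
\Name{Carpi} \cite[section 3]{Ca04}.

These results do not reach general inclusions $\A\subset\B$ in which $\A$
is neither strongly additive nor has a stress-energy tensor. The derivatives
of the $U(1)$ current \cite{GLW98,Ko03} and the infinite tensor products of
\Name{Virasoro} theories with $c>1$ \cite{BS90,CW05} are theories of this
kind. The need for a more general argument was pointed out in \cite{Ko04}.
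We prove here that
\[
  \A(I)'\cap\B(I)=\C_{max}(I)
\]
holds for {\em every} chiral conformal subtheory (main theorem
\ref{th:main}).

It would suffice to know that $\A(I)$ and $\A(I')$ generate the global
algebra in each representation of positive energy. This is false, as
\Name{Weiner} showed for the \Name{Virasoro} theories with $c>2$
\cite{We08}: local intertwiners between two such representations need not be
global. We find that they are global as soon as one of the two
representations is the vacuum representation, whatever the index of the
other (theorem \ref{th:locglob}). This is all the isotony problem requires.

The proof in \cite{Ko04} passes through the {\em net-endomorphism property}
of the inner-implementing representation $U^\A$, and this property is
recorded there as a further conclusion of the main theorem. Our argument
does not use it, and we do not prove it in general. Its consequence for the
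vacuum space of $\C_{max}$ is, however, obtained without any assumption
(corollary \ref{cor:appl}).

In the next section we fix our conventions and smear a local intertwiner
with the resolvent of the translations. A relation of \Name{Borchers}
between translations and dilatations then yields a positive form, whose
values are vacuum expectations of double commutators. In the third section
we evaluate this form on integrals of local observables over the dilatation
group. The \Name{Jacobi} identity reduces it to an expression linear in a
local observable, and the representation theory of $\PSL$ shows that this
expression vanishes. The fourth section removes the integral from the
resulting {\em sum rule} and contains the main theorem and its applications.
We then discuss the limits of the result. Two lemmas on representations of
the \Name{M\"obius} group are deferred to the appendix.

\section{Local intertwiners}
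\label{sec:loc}

By an interval we mean an open, connected, non-empty and non-dense subset
$I$ of $\Seins=\RR\cup\{\infty\}$, and $I'$ is the interior of its
complement. A {\em chiral conformal theory} $\A$ assigns to each interval a
\Name{v.\,Neumann} algebra $\A(I)$ on a separable \Name{Hilbert} space
$\Hi_0$. The assignment is isotonous, local, and covariant under a strongly
continuous unitary representation $U_0$ of $\PSL$ with positive energy. Up
to a phase there is exactly one invariant unit vector $\Omega$, and it is
cyclic. We write $\omega=\langle\Omega,\,\cdot\;\Omega\rangle$. Scalar
products are linear in the second argument.

A {\em representation of positive energy} on a \Name{Hilbert} space $\Hi$ is
a family of normal unital representations $\pi_I$ of the algebras $\A(I)$,
compatible with inclusions, together with a positive-energy representation
$U$ of the universal covering group of $\PSL$ such that
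\[
  U(g)\pi_I(a)U(g)^*=\pi_{gI}\big(U_0(g)aU_0(g)^*\big)\,,\quad a\in\A(I)\,.
\]
We do not assume $\pi$ to be irreducible or $U$ to be inner. The index $I$
is dropped when it is clear from the context.

On both $\Hi_0$ and $\Hi$ we denote the implementers of the translations
$x\mapsto x+s$ and of the dilatations $x\mapsto e^tx$ by $T(s)=e^{isP}$ and
$D(t)=e^{itK}$. Thus
\begin{equation}\label{eq:scal}
  P\geq 0\,,\qquad D(t)PD(-t)=e^tP\,,\qquad\text{and we set}\quad
  \Theta:=e^{-\pi K}\,.
\end{equation}

We use the following standard consequences of the axioms
\cite{GF93,GL96,FJ96}. The local algebras are factors, $\Omega$ is cyclic
and separating for each of them, and $\A(I)'=\A(I')$. The theory is
additive: if $I$ is a union of intervals, their algebras generate $\A(I)$.
On $\Hi_0$ the operator $\Theta^2$ is the modular operator of $\A(\RR_+)$,
and the modular conjugation $J$ implements $x\mapsto-x$ on the local
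algebras and on $U_0$. With $j(a):=JaJ$ we have, in particular,
\begin{equation}\label{eq:BW}
  \Theta a\Omega=j(a^*)\Omega\,,\quad a\in\A(\RR_+)\,.
\end{equation}

For a bounded operator $X$ between any two of the spaces $\Hi_0$, $\Hi$ we
put $\alpha_s(X)=T(s)XT(-s)$ and $\sigma_t(X)=D(t)XD(-t)$. If
$s\mapsto\alpha_s(X)$ is differentiable in the strong-$*$ topology, its
derivative at $0$ is called $\partial X$. The \Name{Leibniz} rule holds, and
$\partial\sigma_t(X)=e^{-t}\sigma_t(\partial X)$. If such an $X$ is defined
on $\Hi_0$, then $(\partial X)\Omega=iPX\Omega$.

Let $\A_\infty$ be the set of operators $a$ which are localised in an
interval with compact closure in $\RR_+=(0,\infty)$ and for which
$g\mapsto U_0(g)aU_0(g)^*$ is smooth in norm. It is a $*$-algebra, stable
under $\sigma_t$ and $\partial$. Additivity and smearing over the group show
that it is $\sigma$-weakly dense in $\A(\RR_+)$. For $a\in\A_\infty$ we
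abbreviate $a_t:=\sigma_t(a)$, and $\partial a_t$ always means
$\partial(a_t)$.

For a bounded $X:\Hi_0\to\Hi$ and $a\in\A(I)$ we write
\[
  [a,X]:=\pi_I(a)X-Xa\,,
\]
and we say that $X$ {\em intertwines} $\A(I)$ if all these commutators
vanish.

\begin{defi}
A bounded operator $V:\Hi_0\to\Hi$ is a {\bf local intertwiner} if it
intertwines $\A(\RR_+)$ and $\A(\RR_-)$. The space of local intertwiners is
denoted by $\Lo$. We call $V\in\Lo$ {\bf regular} if $V\Omega\in\dom\Theta$
and $\Theta V\Omega=\tilde V\Omega$ for some $\tilde V\in\Lo$.
\end{defi}

\begin{lemma}\label{lem:reg}
The map $V\mapsto V\Omega$ is an isometry of $\Lo$ onto a closed subspace
which is invariant under the dilatations. The regular elements are norm
dense in $\Lo$.
\end{lemma}

\begin{pf}
For $V\in\Lo$ the operator $V^*V$ commutes with $\A(\RR_+)$ and
$\A(\RR_-)$, so it is a scalar and $\|V\|=\|V\Omega\|$. The space $\Lo$ is
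norm closed and stable under $\sigma_t$, and
$\sigma_t(V)\Omega=D(t)V\Omega$. Hence $\Lo\Omega$ is closed and reduces
$\Theta$.
\end{pf}

From now until the end of section \ref{sec:sum} we fix a regular $V$ and a
number $z>0$. We put $V_s=\alpha_s(V)$, $\tilde V_s=\alpha_s(\tilde V)$ and
define by strong integrals
\[
  R:=\int_0^\infty e^{-zs}\,V_s\,ds\,,\qquad
  \tilde R:=\int_0^\infty e^{-zs}\,\tilde V_{-s}\,ds\,,\qquad
  G:=\tilde R^*R\,.
\]
The operators $V_s$, $\tilde V_s$ intertwine $\A(I)$ for every interval
$I\subset\RR$ with $s\notin I$. Therefore $R$ intertwines $\A(\RR_-)$ and
$\tilde R$ intertwines $\A(\RR_+)$. In particular
\begin{equation}\label{eq:GR}
  [a_2,G]=\tilde R^*[a_2,R]\,,\qquad
  [a_1,[a_2,G]]=\tilde R^*[a_1,[a_2,R]]\,,\qquad a_1,a_2\in\A(\RR_+)\,.
\end{equation}
From the definitions, $\partial R=zR-V$ and
$\partial\tilde R=\tilde V-z\tilde R$. By \Name{Haag} duality this gives
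\begin{equation}\label{eq:dG}
  \partial G=g_+-g_-\,,\qquad g_+:=\tilde V^*R\in\A(\RR_+)\,,\qquad
  g_-:=\tilde R^*V\in\A(\RR_-)\,.
\end{equation}

\begin{lemma}\label{lem:supp}
\begin{enumerate}
\item Let $I_0=(x_0,x_1)$ with $0<x_0<x_1<\infty$. There is a constant $C$
such that for $t\in\RR$ and $a\in\A(e^tI_0)$
\[
  [a,R]=\int_{e^tI_0}e^{-zs}[a,V_s]\,ds\,,\qquad
  \|[a,R]\|+\|[j(a),\tilde R]\|\leq C\,\|a\|\,e^{-|t|}\,.
\]
\item If $a_1$, $a_2$ are localised in disjoint subintervals of $\RR_+$,
then $[a_1,[a_2,R]]=0$ and $[a_1,[a_2,G]]=0$.
\end{enumerate}
\end{lemma}

\begin{pf}
Both $[a,V_s]$ and $[j(a),\tilde V_{-s}]$ vanish unless $s\in e^tI_0$, and
the integral of $e^{-zs}$ over $e^tI_0$ is at most
$x_1e^t\exp(-zx_0e^t)$. This proves the first part. In the second part
$a_1$ and $a_2$ commute, so $[a_1,[a_2,V_s]]=[a_2,[a_1,V_s]]$. One of the
inner commutators is zero, because $s$ lies in at most one of the two
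intervals. Now integrate and use (\ref{eq:GR}).
\end{pf}

The spectrum condition on $\Hi$ enters through lemma \ref{lem:borchers} of
the appendix. By that lemma the sesquilinear form
\[
  \beta(\eta_1,\eta_2):=\langle\Theta\eta_1,(z-iP)\eta_2\rangle\,,\qquad
  \eta_1,\eta_2\in\dom\Theta\cap\dom P\subset\Hi\,,
\]
satisfies
\begin{equation}\label{eq:pos}
  \beta(\eta,\eta)\geq z\,\|\Theta^{1/2}\eta\|^2\,.
\end{equation}
So $\beta$ is hermitian and obeys the \Name{Cauchy-Schwarz} inequality. The
next lemma expresses the values we need by operators on $\Hi_0$.

\begin{lemma}\label{lem:form}
For self-adjoint $a\in\A_\infty$ the vector $[a,R]\Omega$ lies in
$\dom\Theta\cap\dom P$, and
\begin{equation}\label{eq:two}
  \Theta[a,R]\Omega=-[j(a),\tilde R]\Omega\,,\qquad
  (z-iP)[a,R]\Omega=-[\partial a,R]\Omega\,.
\end{equation}
For self-adjoint $a_1,a_2\in\A_\infty$ we have
\begin{equation}\label{eq:form}
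  \beta\big([a_1,R]\Omega,[a_2,R]\Omega\big)
  =-\,\omega\big([j(a_1),[\partial a_2,G]]\big)\,.
\end{equation}
\end{lemma}

\begin{pf}
Lemma \ref{lem:borchers} gives $\Theta V_s\Omega=\tilde V_{-s}\Omega$ for
$s\geq0$, hence $\Theta R\Omega=\tilde R\Omega$. Suppose first that
$a=a^*\in\A(\RR_+)$ is entire analytic for $\sigma$, and put $a'=j(a)$. By
(\ref{eq:BW}), $\sigma_{i\pi}(a)\Omega=a'\Omega$ and
$\sigma_{-i\pi}(a')\Omega=a\Omega$. The intertwining properties of $R$ and
$\tilde R$ yield
\begin{align*}
  \Theta\,\pi(a)R\Omega&=\pi(\sigma_{i\pi}(a))\tilde R\Omega
   =\tilde Ra'\Omega\,,\\
  \Theta\,Ra\Omega&=\Theta\,\pi(\sigma_{-i\pi}(a'))R\Omega
   =\pi(a')\tilde R\Omega\,.
\end{align*}
The difference is the first identity in (\ref{eq:two}). It extends to all
self-adjoint $a\in\A(\RR_+)$ by \Name{Gauss}ian smearing with $\sigma$,
since $\Theta$ is closed and $\pi$ is locally normal. The second identity
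follows from $\partial[a,R]=[\partial a,R]+[a,zR-V]$ and $[a,V]=0$.

Finally, $X=[\partial a_2,R]$ intertwines $\A(\RR_-)$. Hence
$[j(a_1),\tilde R]^*X=-[j(a_1),\tilde R^*X]$, and (\ref{eq:form}) follows
from (\ref{eq:two}) and (\ref{eq:GR}).
\end{pf}

\section{Sum rule}
\label{sec:sum}

We are going to show that $R$ commutes with the integral of any smooth local
observable over all dilatations. These integrals need a cutoff. We fix
$\chi\in C_c^\infty(\RR)$ with $0\leq\chi\leq1$ and $\chi=1$ near $0$, and
put $\chi_n(t)=\chi(t/n)$.

Let $H(I)$ be the closure of $\{a\Omega:\ a=a^*\in\A(I)\}$. Recall that
$H(\RR_+)$ is the set of $\zeta\in\dom\Theta$ with $\Theta\zeta=J\zeta$, and
that $\Theta H(\RR_+)=H(\RR_-)$. With a bounded operator $Y$ on $\Hi_0$ we
associate the continuous real-linear functional
\[
  \Lambda_Y(\Psi):=\langle\Psi,Y\Omega\rangle-\langle Y^*\Omega,\Psi\rangle
  \,,\qquad\Psi\in\Hi_0\,.
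\]
For self-adjoint $a$ we have $\Lambda_Y(a\Omega)=\omega([a,Y])$. In
particular $\Lambda_Y$ vanishes on $H(I)$ if $Y$ commutes with $\A(I)$.

\begin{lemma}\label{lem:av}
For $\zeta\in\dom\Theta\subset\Hi_0$ the vectors
$\int\chi_n(t)D(t)(\Theta-1)\zeta\,dt$ tend to $0$ in norm. Consequently,
for self-adjoint $b\in\A_\infty$ and every bounded $Y$ on $\Hi_0$,
\begin{equation}\label{eq:av}
  \lim_{n\to\infty}\int\chi_n(t)\,\omega\big([j(b_t)-b_t,Y]\big)\,dt=0\,.
\end{equation}
\end{lemma}

\begin{pf}
With $\hat\chi(k)=\int\chi(t)e^{ikt}dt$ the vectors in question are
$F_n(K)\zeta$, where $F_n(k)=n\hat\chi(nk)(e^{-\pi k}-1)$. These functions
tend to $0$ pointwise. Since $k\hat\chi(k)$ is bounded, they are dominated
by a fixed multiple of $1+e^{-\pi k}$. Dominated convergence proves the
first claim. For the second take $\zeta=b\Omega$, note that
$(j(b_t)-b_t)\Omega=D(t)(\Theta-1)b\Omega$, and apply $\Lambda_Y$.
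\end{pf}

The next lemma treats single commutators with $G$. As in \cite{FJ96}, we
decompose the vector created by a local observable according to the lowest
weights of $U_0$, which are non-negative integers. Let $E_0$, $E_1$, $E_2$
be the projections onto the subrepresentations with lowest weight $0$, $1$
and $\geq2$, respectively. They commute with $U_0$ and $J$, and so they
preserve every $H(I)$.

\begin{lemma}\label{lem:lin}
For self-adjoint $c\in\A_\infty$,
\[
  \lim_{n\to\infty}\int\chi_n(u)\,e^{-u}\,\omega([c_u,G])\,du=0\,.
\]
\end{lemma}

\begin{pf}
We have $\omega([c_u,G])=\sum_{k=0}^2\Lambda_G(D(u)E_kc\Omega)$. The term
$k=0$ vanishes, because $E_0c\Omega$ is a real multiple of $\Omega$.

For $s>0$ the operator $\tilde R^*V_s$ commutes with $\A((0,s))$ and
$\A((s,\infty))$. By lemma \ref{lem:weights}.1 its functional
$\Lambda_{\tilde R^*V_s}$ vanishes on $E_1H(\RR_+)$. Since
$G=\int_0^\infty e^{-zs}\tilde R^*V_s\,ds$, the same is true of $\Lambda_G$.
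So the term $k=1$ vanishes.

By lemma \ref{lem:weights}.2 there is $\zeta\in E_2\Hi_0$ with
$iP\zeta=E_2c\Omega$. As $P$ is injective on $E_2\Hi_0$,
\[
  \zeta=-\lim_{\epsilon\downarrow0}(\epsilon-iP)^{-1}E_2c\Omega
  =-\lim_{\epsilon\downarrow0}\int_0^\infty e^{-\epsilon s}\,
  T(s)E_2c\Omega\,ds\,.
\]
Positive translations map $H(\RR_+)$ into itself, so $\zeta\in H(\RR_+)$.
By (\ref{eq:scal}), $e^{-u}D(u)E_2c\Omega=iPD(u)\zeta$. Moreover,
$\Lambda_G(iP\Psi)=-\Lambda_{\partial G}(\Psi)$ for $\Psi\in\dom P$. We
insert (\ref{eq:dG}) and use that $\Lambda_{g_-}$ vanishes on $H(\RR_+)$
while $\Lambda_{g_+}$ vanishes on $H(\RR_-)$:
\[
  e^{-u}\Lambda_G(D(u)E_2c\Omega)=-\Lambda_{g_+}(D(u)\zeta)
  =\Lambda_{g_+}\big(D(u)(\Theta-1)\zeta\big)\,.
\]
Lemma \ref{lem:av} completes the proof.
\end{pf}

\begin{prop}[sum rule]\label{prop:sum}
For every $b\in\A_\infty$,
\[
  \int_{-\infty}^\infty[b_t,R]\,dt=0\,.
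\]
\end{prop}

\begin{pf}
The integral converges in norm by lemma \ref{lem:supp}. We may assume
$b=b^*$. Choose $I_0=(x_0,x_1)$ as in that lemma with
$b,\partial b\in\A(I_0)$, and put $\ell=\log(x_1/x_0)$. The letter $C$
stands for constants independent of $t$, $u$, $s$ and $n$. Define the
continuous functions
\begin{align*}
  q(t,u)&:=\beta\big([b_t,R]\Omega,[b_u,R]\Omega\big)
    =-\omega\big([j(b_t),[\partial b_u,G]]\big)\,,\\
  p(t,u)&:=\omega\big([b_t,[\partial b_u,G]]\big)\,,\\
  r(t,u)&:=\omega\big([\partial b_t,[b_u,G]]\big)\,.
\end{align*}
By lemma \ref{lem:supp}.2, $p$ and $r$ vanish for $|t-u|\geq\ell$. Since
$\|\partial b_t\|=e^{-t}\|\partial b\|$, equation (\ref{eq:two}) and lemma
\ref{lem:supp}.1 give $q(t,t)\leq Ce^{-t-2|t|}\leq Ce^{-|t|}$. The
\Name{Cauchy-Schwarz} inequality for $\beta$ shows
\[
  |q(t,u)|\leq Ce^{-(|t|+|u|)/2}\,.
\]
Thus $q$ is integrable on $\RR^2$, and $f(u):=-\int q(t,u)\,dt$ is
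integrable on $\RR$. We prove $\int f=0$ in three steps.

\smallskip
{\em Step 1: two formulae for $f$.} Fix $u$. Equation (\ref{eq:av}) with
$Y=[\partial b_u,G]$ gives $f(u)=\int p(t,u)\,dt$. Next, translation
invariance of $\omega$ gives $\omega(\partial[b_t,[b_u,G]])=0$. By
(\ref{eq:dG}) and $[b_u,g_-]=0$ this reads
\[
  r(t,u)+p(t,u)+\omega\big([b_t,[b_u,g_+]]\big)=0\,.
\]
We multiply by $\chi_n(t)$ and integrate over $t$. The operator
$Y=[b_u,g_+]$ lies in $\A(\RR_+)$ and commutes with $j(b_t)$, so the
contribution of the last term tends to $0$ by (\ref{eq:av}). Hence
\begin{equation}\label{eq:f}
  f(u)=\int p(t,u)\,dt=-\int r(t,u)\,dt\,.
\end{equation}

{\em Step 2: the \Name{Jacobi} identity.} It states
\[
  p(t,u)-r(u,t)=\omega\big([[b_t,\partial b_u],G]\big)\,.
\]
By locality $[b_t,\partial b]=0$ for $|t|\geq\ell$. So
$c:=i\int[b_t,\partial b]\,dt$ is a self-adjoint element of $\A_\infty$, and
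$\int[b_t,\partial b_u]\,dt=-ie^{-u}c_u$. We multiply the identity by
$\chi_n(u)$ and integrate over $t$ and $u$. By (\ref{eq:f}),
\[
  \iint\chi_n(u)\,p(t,u)\,dt\,du=\int\chi_nf
  =-\iint\chi_n(t)\,r(u,t)\,dt\,du\,.
\]
The result is therefore
\begin{equation}\label{eq:jac}
  2\int\chi_nf=\iint\big(\chi_n(u)-\chi_n(t)\big)\,r(u,t)\,dt\,du
  -i\int\chi_n(u)\,e^{-u}\,\omega([c_u,G])\,du\,.
\end{equation}
The last integral tends to $0$ by lemma \ref{lem:lin}.

\smallskip
{\em Step 3: the cutoff term.} We claim that the locally bounded function
$\rho(u):=\sup_t|r(u,t)|$ tends to $0$ as $|u|\to\infty$. Only
$|t-u|\leq\ell$ matters. By (\ref{eq:GR}), lemma \ref{lem:supp}.1 and
$[b_t,V]=0$,
\[
  r(u,t)=e^{-u}\int_{e^tI_0}e^{-zs}\,\big\langle\tilde R\Omega,\,
  [\sigma_u(\partial b),[b_t,V_s-V]]\,\Omega\big\rangle\,ds\,.
\]
This is $O(e^{-u})$ as $u\to+\infty$. As $u\to-\infty$, the product of
$e^{-u}$ with the length of $e^tI_0$ stays bounded, and $s\to0$ uniformly on
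$e^tI_0$. Expanding the commutators, we bound the integrand by
$C\sup_{\Psi\in\mathcal{K}}\|(V_s-V)D(u)\Psi\|$, where $\mathcal{K}$ is the
compact set
\[
  \mathcal{K}=\{\Omega,\ (\partial b)\Omega\}\cup
  \{b_v\Omega,\ b_v(\partial b)\Omega:\ |v|\leq\ell\}\,.
\]
For $\Psi=a'\Omega$ with $a'\in\A(\RR_-)$, and for $s>0$,
\[
  \|(V_s-V)D(u)\Psi\|=\|\pi(\sigma_u(a'))(T(s)-1)V\Omega\|
  \leq\|a'\|\,\|(T(s)-1)V\Omega\|\,.
\]
This tends to $0$ with $s$, uniformly in $u$. Such vectors $\Psi$ are dense
and $\|V_s-V\|\leq2\|V\|$, so the convergence is uniform in $u\in\RR$ and
$\Psi\in\mathcal{K}$ as well. The claim is proved.

For $|t-u|\leq\ell$ we have $|\chi_n(u)-\chi_n(t)|\leq C/n$, and the
difference vanishes for $|u|>Cn$. So the double integral in (\ref{eq:jac})
is bounded by $\frac Cn\int_{|u|\leq Cn}\rho(u)\,du$, which tends to $0$. We
conclude $\iint q=-\int f=0$.

\smallskip
Now let $X=\int[b_t,R]\,dt$. The operators $a_n=\int\chi_n(t)b_t\,dt$ are
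self-adjoint elements of $\A_\infty$, and $\eta_n=[a_n,R]\Omega$ converges
to $X\Omega$. By (\ref{eq:pos}) and (\ref{eq:form}),
\[
  z\,\|\Theta^{1/2}\eta_n\|^2\leq\beta(\eta_n,\eta_n)
  =\iint\chi_n(t)\chi_n(u)\,q(t,u)\,dt\,du\ \longrightarrow\ 0\,.
\]
Since $\Theta^{1/2}$ is closed and injective, $X\Omega=0$. But $X$
intertwines $\A(\RR_-)$, for which $\Omega$ is cyclic. Hence $X=0$.
\end{pf}

\section{Isotony problem}
\label{sec:iso}

The sum rule holds for all smooth local observables, in particular for
products of two observables which live on very different scales. This
freedom allows us to remove the integral.

\begin{satz}\label{th:locglob}
Let $\A$ be a chiral conformal theory, $\pi$ a representation of positive
energy on $\Hi$, and $I$ an interval. A bounded operator $V:\Hi_0\to\Hi$
which intertwines $\A(I)$ and $\A(I')$ intertwines every local algebra of
$\A$.
\end{satz}

\begin{pf}
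We may assume $\Hi_0\neq\CC\Omega$ and, by covariance, $I=\RR_+$. Let $V$ be
regular at first, and define $R$ with an arbitrary $z>0$.

Suppose a bounded family $w(\tau)\in\A(\RR_+)$ commutes with each given
element of $\A_\infty$ for large $\tau$, and $\omega(w(\tau))\to\lambda$ as
$\tau\to\infty$. Its weak cluster points are central in the factor
$\A(\RR_+)$. Hence $w(\tau)\to\lambda$ and, by normality,
$\pi(w(\tau))\to\lambda$ weakly. For $b,x,y\in\A_\infty$ and fixed $t$ this
gives $x_\tau\to\omega(x)$, and then, since
$\omega(x_\tau b_{t-\tau})=\omega(x_{2\tau-t}\,b)$,
\begin{equation}\label{eq:clust}
  \pi(x_\tau b_{t-\tau})\to\omega(x)\,\omega(b)\,,\qquad
  \pi(x_\tau y_{t+\tau})\to\omega(xy_t)\,.
\end{equation}

We apply proposition \ref{prop:sum} to $by_\tau$, use the \Name{Leibniz}
rule, and multiply by $\pi(x_\tau)$ from the left:
\[
  \int\pi(x_\tau b_{t-\tau})\,[y_t,R]\,dt
  +\int\pi(x_\tau)\,[b_t,R]\,y_{t+\tau}\,dt=0\,.
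\]
For fixed $t$ and large $\tau$ the second integrand equals
$\pi(x_\tau y_{t+\tau})[b_t,R]$, by lemma \ref{lem:supp}.2. Both integrands
have norm at most $Ce^{-|t|}$, uniformly in $\tau$. So we may use
(\ref{eq:clust}) under the integrals. The first one tends weakly to
$\omega(x)\omega(b)\int[y_t,R]\,dt=0$, and we are left with
\[
  \int\langle x^*\Omega,D(t)y\Omega\rangle\,[b_t,R]\,dt=0\,.
\]
Let $h(t)$ be any matrix element of $[b_t,R]$. It is continuous and
integrable. As $\A_\infty\Omega$ is dense, we have found $\hat h(K)=0$ on
$\Hi_0$. The spectrum of $K$ on $\Hi_0$ is all of $\RR$, because by
(\ref{eq:scal}) $K$ is canonically conjugate to $\log P$ on the complement
of $\Omega$. Therefore $h=0$, and
\[
  0=[b,R]=\int_0^\infty e^{-zs}\,[b,V_s]\,ds\,.
\]
This holds for every $z>0$. By uniqueness of the \Name{Laplace} transform,
$[b,V_s]=0$ for all $s>0$ and $b\in\A_\infty$. So $V_s$ intertwines
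$\A(\RR_+)$, that is, $V$ intertwines $\A((-s,\infty))$.

By lemma \ref{lem:reg} it follows that every $V\in\Lo$ intertwines the
algebras of all intervals whose closure misses $\infty$. The rotation
$x\mapsto-1/x$ exchanges $\RR_+$ and $\RR_-$, so conjugation with it
preserves $\Lo$. Hence the same is true for intervals whose closure misses
$0$. Every interval is a union of intervals of these two kinds, and
additivity and normality finish the proof.
\end{pf}

Let now $\B$ be a chiral conformal theory on $\Hi$, with vacuum $\Omega$ and
symmetry $U$. Let $\A\subset\B$ be a subtheory, ie an isotonous and
covariant family of \Name{v.\,Neumann} subalgebras $\A(I)\subset\B(I)$. The
space $\Hi_0=\overline{\A(I)\Omega}$ does not depend on $I$ and carries the
vacuum representation of $\A$. Restriction to $\Hi_0$ is faithful on each
$\A(I)$, and the inverse maps, together with $U$, form a representation of
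positive energy on $\Hi$.

By \cite{Ko02} there is a unique representation $U^\A$ of the covering group
by unitaries in $\A(\Seins)$ which implements the symmetry on $\A$. It fixes
$\Omega$, and $\C_{max}(I)=\{U^\A\}'\cap\B(I)$. We can now state the main
result.

\begin{satz}[main theorem]\label{th:main}
Let $\A\subset\B$ be any inclusion of chiral conformal theories. Then for
every interval $I$
\[
  \A(I)'\cap\B(I)=\A(\Seins)'\cap\B(I)=\{U^\A\}'\cap\B(I)\,.
\]
In particular the local relative commutants are isotonous and form the
maximal \Name{Coset} model.
\end{satz}

\begin{pf}
Let $x\in\A(I)'\cap\B(I)$. By locality $x$ commutes with $\A(I')$ too, so
theorem \ref{th:locglob} applies to the restriction of $x$ to $\Hi_0$. It
gives $[a,x]\Omega=0$ for every interval $I_1$ and every $a\in\A(I_1)$. If
$I_1$ is shorter than $I'$, then $I\cup I_1$ lies in an interval. Thus
$[a,x]$ is a local operator of $\B$, and it vanishes because $\Omega$ is
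separating. By additivity the algebras of these short intervals generate
$\A(\Seins)$. So $x\in\A(\Seins)'\cap\B(I)$. The reverse inclusion is
trivial, and the second equality was recalled above.
\end{pf}

The proof of the first equality uses only that $\B(I)$ commutes with
$\A(I')$ and that $\Omega$ separates the local algebras of $\B$. It applies
equally to fermionic and to other non-local covariant extensions $\B$ which
are local relative to $\A$.

We collect some consequences. The first was obtained in
\cite[section 4]{Ko04} from the net-endomorphism property, and the third
from the presence of stress-energy tensors.

\begin{folge}\label{cor:appl}
Let $\A\subset\B$ be any inclusion of chiral conformal theories and $I$ an
interval.
\begin{enumerate}
\item $\overline{\C_{max}(I)\Omega}$ is the space of $U^\A$-invariant
vectors. Its dimension is the multiplicity of the vacuum representation of
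$\A$ in $\Hi$.
\item The subfactor $\A(I)\subset\B(I)$ is irreducible if and only if
$\C_{max}$ is trivial, and this holds if and only if the vacuum
representation of $\A$ occurs exactly once in $\Hi$.
\item The subfactor $\A(I)\vee\C_{max}(I)\subset\B(I)$ is irreducible. If
$\mathcal{D}$ is the maximal \Name{Coset} model of $\C_{max}\subset\B$, then
$\C_{max}(I)$ and $\mathcal{D}(I)$ are each other's relative commutants in
$\B(I)$.
\end{enumerate}
\end{folge}

\begin{pf}
We take $I=\RR_+$. The vectors in $\C_{max}(I)\Omega$ are $U^\A$-invariant.
Next, let $\xi$ be a $U^\A$-invariant unit vector and $I_1$ any interval.
The state which $\xi$ induces on $\A(I_1)$ is normal and invariant under the
dilatations of $I_1$. It equals $\omega$, by the limit $x_\tau\to\omega(x)$
noted before (\ref{eq:clust}) and by covariance. So $a\Omega\mapsto a\xi$,
$a\in\A(I_1)$, defines an isometry which intertwines $\A(I_1)$. These
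isometries agree for nested intervals, hence for all intervals. Thus
$\xi\in\Lo\Omega$.

We close the circle by showing $\Lo\Omega\subset\overline{\C_I\Omega}$. The
space $\Lo\Omega$ is invariant under the modular group of $\B(\RR_+)$. It is
invariant under the modular conjugation $J_\B$ too, since $J_\B$ preserves
$\Hi_0$ and exchanges $\A(\RR_+)$ with $\A(\RR_-)$. So it is the closed span
of vectors $\xi=V\Omega$, $V\in\Lo$, with $\Theta\xi=J_\B\xi$. For such a
vector the operator $m\Omega\mapsto m\xi$, $m\in\B(\RR_-)$, is symmetric.
Its closure $y$ is affiliated with $\B(\RR_+)$. It agrees with $V$ on
$\A(\RR_-)\Omega$, hence on all of $\Hi_0$. For $a\in\A(\RR_+)$ and
$m\in\B(\RR_-)$ we get $am\Omega=ma\Omega\in\dom y$ and
\[
  y\,am\Omega=mVa\Omega=ma\xi=a\,y\,m\Omega\,.
\]
So $y$ is affiliated with $\C_I$, and
$\xi=\lim_n y\,1_{[0,n]}(|y|)\Omega\in\overline{\C_I\Omega}$. By the main
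theorem the three spaces coincide. By theorem \ref{th:locglob}, $\Lo$ is the
space of all intertwiners from the vacuum representation into $\Hi$. This
proves the first statement, and the second follows since $\Omega$ is
separating.

The relative commutant of $\A(I)\vee\C_{max}(I)$ in $\B(I)$ is, by the main
theorem, the centre of the factor $\C_{max}(I)$. The main theorem for
$\C_{max}\subset\B$ gives $\mathcal{D}(I)=\C_{max}(I)'\cap\B(I)$. Finally
$\A(I)\subset\mathcal{D}(I)$, so
$\C_{max}(I)\subset\mathcal{D}(I)'\cap\B(I)\subset\C_I=\C_{max}(I)$.
\end{pf}

Every subtheory thus gives rise to a pair $\mathcal{D}$, $\C_{max}$ which is
normal in the sense of \Name{Rehren} \cite{Re00}. If $U$ takes its values in
$\A(\Seins)$, then $\C_{max}$ is trivial, and so $\A(I)\subset\B(I)$ is
irreducible. In \cite[section 3]{Ca04} this was proved for extensions of
compact type.

\section{Discussion}
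\label{sec:disc}

The identity of the maximal \Name{Coset} model with the local relative
commutants has turned out to be a consequence of the basic axioms. The
argument in \cite{Ko04} rests on approximating the inner dilatations by
local diffeomorphisms. Here no symmetry is implemented locally. Instead,
arbitrary local observables are integrated over the dilatation group, and
the spectrum condition does the rest.

The main theorem has no hypothesis left to weaken. Theorem \ref{th:locglob}
admits three obvious generalisations, and all of them are false.

First, the vacuum representation cannot be replaced by a general
representation of positive energy. The \Name{Virasoro} theories with $c>2$
have inequivalent irreducible representations which become equivalent on the
light-ray \cite{We08}.

Secondly, the circle cannot be cut into three intervals instead of two, even
if $\pi$ is the vacuum representation. For the second and higher derivatives
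of the $U(1)$ current the algebras of three such intervals have a
non-trivial joint commutant \cite{GLW98}.

Thirdly, local normality of $\pi$ is not enough. Let $\Phi$ be the first
derivative of the $U(1)$ current. The shift $\Phi(f)\mapsto\Phi(f)+f(0)$ is
implemented on each local algebra by a \Name{Weyl} operator, and it defines
one of the non-covariant sectors described in \cite{GLW98}. It acts
trivially on $\A(\RR_+)$ and $\A(\RR_-)$, but not on the algebras of
intervals containing $0$. So the identity operator is a local intertwiner
which is not global.

One question from \cite{Ko04} remains open. We have not shown that the
dilatations in $U^\A$ always normalise $\B(\RR_+)$, which is the
net-endomorphism property. The construction of a holographic image in $1+1$
dimensions given there still depends on it. The local nature of
\Name{Coset} models does not.

\section*{Appendix}

We prove the two facts on representations of the \Name{M\"obius} group which
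were used above. The relations (\ref{eq:borchers}) belong to the theory of
half-sided translations of \Name{Borchers} \cite{Bo92}, compare
\cite[section 2]{Ko04}. They require no invariant vector, and we include the
short argument.

\begin{lemma}\label{lem:borchers}
In any representation of positive energy, for $\eta\in\dom\Theta$ and
$s\geq0$ we have $T(s)\eta\in\dom\Theta$ and
\begin{equation}\label{eq:borchers}
  \Theta T(s)\eta=T(-s)\Theta\eta\,,\qquad
  \Theta^{1/2}T(s)\eta=e^{-sP}\Theta^{1/2}\eta\,.
\end{equation}
If in addition $\eta\in\dom P$, then $\langle\Theta\eta,-iP\eta\rangle$ is
real and non-negative.
\end{lemma}

\begin{pf}
Let $\Psi$ have compact spectral support for $K$. For real $w$,
(\ref{eq:scal}) gives
\[
  \langle e^{-i\bar wK}\Psi,T(s)\eta\rangle
  =\langle\Psi,\exp(ise^wP)\,e^{iwK}\eta\rangle\,.
\]
Since $P\geq0$ and $\eta\in\dom\Theta$, both sides are continuous on the
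strip $0\leq\mathrm{Im}\,w\leq\pi$ and analytic in its interior. Hence they
agree on the strip. The vectors $\Psi$ form a core for $\Theta$ and for
$\Theta^{1/2}$, so the values $w=i\pi$ and $w=i\pi/2$ yield
(\ref{eq:borchers}). It follows that
\[
  \langle\Theta\eta,T(s)\eta\rangle
  =\langle\Theta^{1/2}\eta,e^{-sP}\Theta^{1/2}\eta\rangle
\]
is real and non-increasing in $s\geq0$. Differentiation at $s=0$ proves the
last claim.
\end{pf}

The second lemma concerns the vacuum representation and the projections
$E_1$, $E_2$ of section \ref{sec:sum}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item For $s>0$, $E_1H(\RR_+)$ is contained in the closure of
$H((0,s))+H((s,\infty))$.
\item If $\Psi$ is a smooth vector for $U_0$, then $E_2\Psi$ lies in the
range of $P$ on $E_2\Hi_0$.
\end{enumerate}
\end{lemma}

\begin{pf}
The conjugation $J$ commutes with the conformal \Name{Hamilton}ian $L_0$.
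Choose an orthonormal basis of $J$-invariant vectors in $\ker(L_0-1)$. It
splits $E_1\Hi_0$, together with $U_0$ and $J$, into copies of the
one-particle space of the $U(1)$ current. The spaces $H(I)$ are determined
by $U_0$ and $J$. So $E_1H(I)\subset H(I)$ is the direct sum of the
corresponding local one-particle spaces of the current. These are strongly
additive: removing an interior point of $I$ does not change the closed real
span \cite{BS90,GLW98,Lo08}. This proves the first statement.

Let $\tilde P=2L_0-P$ be the positive generator of the special conformal
transformations. The irreducible representation of lowest weight $d$ can be
realised on $L^2(\RR_+,dp)$ with
\[
  P=p\,,\qquad
  \tilde P=-\frac{d}{dp}\,p\,\frac{d}{dp}+\frac{(d-\frac12)^2}{p}\,.
\]
The eigenvectors of $L_0$ span the functions $p^{d-1/2}e^{-p}Q(p)$, where
$Q$ is a polynomial. Let $d\geq2$, let $\psi$ be such a function, and put
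$\varphi=\psi/p\in L^2$. Then
$\tilde P\psi=-(p^2\varphi')'-p\varphi'-\varphi+(d-\frac12)^2\varphi$.
Integration by parts produces no boundary terms and gives
\[
  \mathrm{Re}\,\langle\varphi,\tilde P\psi\rangle
  =\|p\varphi'\|^2+\big((d-\tfrac12)^2-\tfrac12\big)\|\varphi\|^2
  \geq\|\varphi\|^2\,.
\]
Thus $\|P^{-1}\psi\|\leq\|\tilde P\psi\|$, independently of $d\geq2$.
Decompose $E_2\Hi_0$ into irreducible representations. The finite sums of
such vectors $\psi$ satisfy the same inequality, and they form a core for
$\tilde P$, being a dense invariant set of analytic vectors. Since $P$ is
closed, every vector in $E_2\Hi_0\cap\dom\tilde P$ lies in the range of $P$
on $E_2\Hi_0$. This applies to $E_2\Psi$.
\end{pf}

\end{document}
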